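\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}

\begin{document}

\begin{center}
A SHORT PROOF OF THE GORSHKOV--MASLOVA THEOREM\\
ON GRUENBERG--KEGEL GRAPHS OF ALMOST SIMPLE GROUPS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small \emph{Abstract.} The Gruenberg--Kegel graph $\Gamma(G)$ of a finite group $G$ has the prime divisors of $|G|$ as vertices, two of them being adjacent when their product is an element order. Gorshkov and Maslova proved that, for an almost simple group $G$, this graph equals the graph of a solvable group if and only if it has no $3$-coclique. Their proof classifies the almost simple groups without $3$-cocliques. We give a short proof that avoids this classification. It examines the neighbours of a single prime and needs no information about the edges at the vertex~$2$.

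\smallskip
\emph{Keywords:} almost simple group, solvable group, prime graph, simplicial vertex, primitive prime divisor.}

\section*{Introduction}

All groups, other than algebraic groups, are finite. Let $\pi(G)$ be the set of primes dividing the order of a group $G$. The \emph{Gruenberg--Kegel graph} $\Gamma(G)$ has vertex set $\pi(G)$, and distinct primes $r,s$ are adjacent, written $r\sim s$, when $G$ has an element of order $rs$. A \emph{clique} is a possibly empty set of pairwise adjacent vertices, and a \emph{$3$-coclique} is a set of three pairwise non-adjacent vertices. Equality of graphs takes the primes at the vertices into account; isomorphism does not.

Lucido \cite{Luc} observed that the graph of a solvable group has no $3$-coclique. Gruber, Keller, Lewis, Naughton and Strasser \cite{GKLNS} characterized the graphs of solvable groups up to isomorphism as those with triangle-free, $3$-colourable complement. Zinov'eva and Mazurov \cite{ZM} found the simple groups that share their graph with a Frobenius or $2$-Frobenius group. Our purpose is to give a new proof of the following result of Gorshkov and Maslova \cite[Theorem~1]{GM}.

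\begin{teo}\label{main}
For an almost simple group $G$, these statements are equivalent:

$(1)$ there is no $3$-coclique in $\Gamma(G)$;

$(2)$ $\Gamma(G)\cong\Gamma(H)$ for some solvable group $H$;

$(3)$ $\Gamma(G)=\Gamma(H)$ for some solvable group $H$.
\end{teo}

The substance of the theorem is $(1)\Rightarrow(3)$. The proof in \cite{GM}, the only earlier one we know, starts from the adjacency criteria and coclique tables of Vasil'ev and Vdovin \cite{VV1,VV2}. It lists all groups satisfying $(1)$ and covers each of their graphs by two cliques. Much of the work concerns outer automorphisms of linear and unitary groups of small dimension, especially involutions. The effect of outer involutions on the graph is intricate; see the recent description by Grechkoseeva, Kondrat'ev and Yang \cite{GKY}.

We remove the prime $2$ from the problem. Let $\Gamma_0(G)$ be the subgraph of $\Gamma(G)$ induced on the odd primes. Lemma~\ref{real} below shows that it suffices to cover $\Gamma_0(G)$ by two cliques. Under $(1)$, the non-neighbours of any vertex already form a clique. So all we need is a \emph{simplicial} vertex, that is, one whose neighbours form a clique.

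\begin{teo}\label{simp}
If $G$ is an almost simple group, then $\Gamma_0(G)$ has a simplicial vertex or has at most four vertices.
\end{teo}

Like \cite{GM}, we use the classification of finite simple groups and the standard structure theory of groups of Lie type. We use no known results on the prime graphs of groups of Lie type, and we treat all these groups by one argument.

Two ingredients have earlier sources. Lemma~\ref{real} extends the two-clique construction of \cite[Lemma~3]{GM} by a third layer, in the manner of \cite{GKLNS}. There the primes are chosen to suit the construction; here they can be prescribed, because every cyclic group of odd order can be inverted by an involution. It is also well known that large primitive prime divisors give regular semisimple elements and avoid the centralizers of field automorphisms; compare \cite{GM}, \cite[Section~3]{VV1} and \cite[Section~3]{FKMS}. We prove the form of this that we need.

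\medskip
{\bf Remark.} The explicit list of the groups satisfying $(1)$, given in \cite[Theorem~2]{GM}, is neither used nor reproved here.

\section*{Auxiliary results}

\begin{lem}\label{real}
Let $\Gamma$ be a graph without $3$-cocliques whose vertex set is a finite set of primes containing $2$. Suppose that the odd vertices can be partitioned into two cliques $A$ and $B$. Then $\Gamma=\Gamma(H)$ for some solvable group $H$.
\end{lem}

\begin{proof}
Here $\sim$ denotes adjacency in $\Gamma$. Let $C=\prod_{a\in A}C_a$, where $|C_a|=a$. Put $K=C\rtimes\langle\tau\rangle$, where the involution $\tau$ centralizes $C_a$ if $a\sim2$ and inverts $C_a$ otherwise. Every subgroup of prime order in $K$ is some $C_a$ or is conjugate to $\langle\tau\rangle$. Hence $\Gamma(K)$ is the subgraph of $\Gamma$ induced on $A\cup\{2\}$.

For $b\in B$, take a finite field $F$ of characteristic $b$ with $|C|$ dividing $|F^*|$. Take a homomorphism $\lambda\colon C\to F^*$ that is trivial on $C_a$ exactly when $a\sim b$. Define a $K$-module $V_b$ as follows.
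\begin{itemize}
\item If $b\sim2$, let $V_b=F^2$, where $c\in C$ acts as $\operatorname{diag}(\lambda(c),\lambda(c^\tau))$ and $\tau$ interchanges the coordinates.
\item If $b\not\sim2$, let $V_b=F$, where $c\in C$ acts as $\lambda(c)$ and $\tau$ as $-1$. This requires $\lambda(c^\tau)=\lambda(c)$. The equality holds on each $C_a$: since $\{2,a,b\}$ is not a coclique, either $\tau$ centralizes $C_a$ or $\lambda$ is trivial on it.
\end{itemize}
In both cases, an element of $K$ of prime order $s$ fixes a nonzero vector of $V_b$ if and only if $s\sim b$.

The group $H=\bigl(\bigoplus_{b\in B}V_b\bigr)\rtimes K$ is solvable. In $\Gamma(H)$ the set $B$ is a clique, and $A\cup\{2\}$ induces $\Gamma(K)$. The elements of order $b\in B$ are the nonzero vectors of $V_b$, and every element of order $s\in A\cup\{2\}$ is conjugate into $K$ by Sylow's theorem. So $H$ has an element of order $sb$ exactly when $s\sim b$.
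\end{proof}

The remaining lemmas of this section are standard.

\begin{lem}[Zsigmondy \cite{Zs}]\label{zs}
Let $p$ be a prime, $e\ge3$ and $(p,e)\ne(2,6)$. Then there is a prime $r$ modulo which $p$ has multiplicative order $e$. In particular, $r>e$.
\end{lem}

Let $S={}^t\Sigma(q)$ be a simple group of Lie type other than the Tits group, where $q=p^m$ and $t\in\{1,2,3\}$. The parameter $q$ is as in \cite{Atlas}; thus ${}^2A_{n-1}(q)=PSU_n(q)$, and $m$ is an odd integer for the Suzuki and Ree groups. Write $S=O^{p'}(L)$, where $L=X_\sigma=\operatorname{Inndiag}(S)$ is the group of fixed points of a Steinberg endomorphism $\sigma$ of an adjoint simple algebraic group $X$.

The order formula expresses $|L|$ as a power of $q$ times a product of cyclotomic polynomials $\Phi_j(q)$. Let $d$ be the largest index $j$ that occurs:
\[
\begin{array}{l|c@{\qquad\qquad}l|c}
\text{type}&d&\text{type}&d\\ \hline
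A_{n-1},\ n\ge2&n&{}^2B_2&4\\
{}^2A_{n-1},\ n\ge3\text{ odd}&2n&G_2,\ {}^2G_2&6\\
{}^2A_{n-1},\ n\ge4\text{ even}&2n-2&{}^3D_4,\ F_4,\ {}^2F_4,\ E_6&12\\
B_n,\ C_n,\ n\ge2;\quad {}^2D_n,\ n\ge4&2n&{}^2E_6,\ E_7&18\\
D_n,\ n\ge4&2n-2&E_8&30
\end{array}
\]
Thus, for every group of type ${}^t\Sigma(q)$, simple or not,
\begin{equation}\tag{$*$}
\text{each prime divisor of its order, except $p$, divides $q^j-1$ for some $1\le j\le d$.}
\end{equation}
Let $z$ be the order of the fundamental group of the root system $\Sigma$. It equals $n$ for $A_{n-1}$ and is at most $4$ otherwise, so $z\le d$.

\begin{lem}\label{str}
With this notation, the following hold.

{\rm(a) \cite[Theorem 14.2, Proposition 14.20]{MT}.} If $x\in S$ has order prime to $p$, then $C_X(x)^\circ$ is reductive of maximal rank. The group $C_X(x)/C_X(x)^\circ$ has order dividing $z$ and exponent dividing $|x|$.

{\rm(b) \cite[\S24.1]{MT}.} If $D$ is a $\sigma$-stable connected reductive subgroup of $X$ and is not a torus, then $p$ divides $|D_\sigma|$.

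{\rm(c) (Borel--Tits) \cite[Theorem 3.1.3]{GLS}.} The normalizer in $S$ of a nontrivial $p$-subgroup lies in a proper parabolic subgroup.

{\rm(d) \cite[Theorems 2.4.7, 2.6.5]{GLS}.} A proper parabolic subgroup of $S$ is the product of a normal $p$-subgroup and a Levi subgroup. The latter is an extension of a central product of groups of Lie type $M_i$ by an abelian group of exponent dividing $q^t-1$. The $M_i$ correspond to the $\sigma$-orbits on the components of a proper $\sigma$-stable subdiagram of the Dynkin diagram.

{\rm(e) \cite[\S25.1]{MT}.} If $S=D_4(q)$ and $D$ is a $\sigma$-stable maximal torus of $X$, then $|D_\sigma|$ is the value at $q$ of the characteristic polynomial of an element of the Weyl group. That is, $|D_\sigma|=\prod_i(q^{k_i}\pm1)$, where $\sum_i k_i=4$ and the number of plus signs is even.
\end{lem}

\begin{lem}[{\cite[Theorems 2.5.12, 4.7.3, Propositions 4.9.1, 4.9.2]{GLS}}]\label{aut}
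Every prime divisor of $|\Out(S)|$ divides $6mz$. If $y\in\Aut(S)\setminus L$ has odd prime order $s$, then one of the following holds:

{\rm(a)} $y$ is a field automorphism, $s$ divides $m$, and $C_L(y)$ is the inner-diagonal group of type ${}^t\Sigma(q^{1/s})$;

{\rm(b)} $y$ is a graph-field automorphism of $S=D_4(q)$, $s=3$ divides $m$, and $C_S(y)\cong{}^3D_4(q^{1/3})$;

{\rm(c)} $y$ is a graph automorphism of $S=D_4(q)$ or ${}^3D_4(q)$, $s=3$, and $C_S(y)$ is isomorphic to $G_2(q)$, $PGU_3(q)$, $PGL_3(q)$ or a group of order $q^6(q^2-1)$.
\end{lem}

\section*{Simplicial vertices in the graphs of almost simple groups}

We first deduce Theorem~\ref{main} from Theorem~\ref{simp}. Clearly $(3)$ implies $(2)$. That $(2)$ implies $(1)$ is Lucido's observation \cite{Luc}. Indeed, a $3$-coclique would give a solvable Hall subgroup with three prime divisors in which all elements have prime power order, and such a solvable group has at most two prime divisors by Higman's theorem \cite[Theorem~1]{Hig}.

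Assume $(1)$. If $r$ is a simplicial vertex of $\Gamma_0(G)$, then $r$ and its odd neighbours form a clique. The remaining odd vertices also form a clique, since two non-adjacent ones would make a $3$-coclique with $r$. If $\Gamma_0(G)$ has at most four vertices, then its complement, being triangle-free, has no odd cycle and is bipartite. In either case the odd vertices are partitioned into two cliques. Since $|G|$ is even, Lemma~\ref{real} gives $(3)$.

It remains to prove Theorem~\ref{simp}. From now on $G$ is an arbitrary almost simple group with socle $S$. If $\Out(S)$ is a $2$-group, then all elements of odd order in $G$ lie in $S$, so $\Gamma_0(G)=\Gamma_0(S)$. This applies in the next two lemmas.

\begin{lem}\label{spor}
If $S$ is a sporadic group or the Tits group, then $\Gamma_0(G)$ has a simplicial vertex.
\end{lem}

\begin{proof}
The element orders in \cite{Atlas} show that the largest prime in $\pi(S)$ has no neighbours in $\Gamma(S)$.
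\end{proof}

\begin{lem}\label{alt}
If $S$ is the alternating group of degree $n\ge5$, then $\Gamma_0(G)$ has a simplicial vertex.
\end{lem}

\begin{proof}
Distinct odd primes are adjacent exactly when their sum is at most $n$. By Bertrand's postulate there is a prime $r$ with $n/2<r\le n$. It is odd, and its odd neighbours are less than $n/2$, so they are pairwise adjacent.
\end{proof}

\begin{lem}\label{lie}
If $S$ is a group of Lie type other than the Tits group, then $\Gamma_0(G)$ has a simplicial vertex or has at most four vertices.
\end{lem}

\begin{proof}
Keep the notation of the previous section and put $e=md$. If $e=2$, then $S=PSL_2(p)$ with $p\ge5$ and $G\le PGL_2(p)$, so $p$ is an isolated vertex. Let $e\ge3$. By Lemma~\ref{aut}, all prime divisors of $|\Out(S)|$ are at most $e$. If $(p,e)=(2,6)$, this and $(*)$ show that the odd primes in $\pi(G)$ are among $3,5,7,31$.

Otherwise Lemma~\ref{zs} gives a prime $r>e$ modulo which $p$ has order $e$. Then $q$ has order $d$ modulo $r$, so $r$ divides $\Phi_d(q)$ and hence $|L|$. It divides neither $z$ nor $|\Out(S)|$. Thus a Sylow $r$-subgroup $R$ of $G$ is nontrivial and lies in $S$. We show that $r$ is simplicial in $\Gamma_0(G)$.

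\smallskip
\emph{Step 1. No proper parabolic subgroup of $S$ has order divisible by $r$.}

Apply Lemma~\ref{str}(d) to a maximal parabolic subgroup. Since $t<d$, it suffices to check that each prime other than $p$ dividing some $|M_i|$ divides $q^j-1$ for some $1\le j<d$. If $t=1$, this follows from $(*)$: here $d$ is the Coxeter number, one more than the height of the highest root, and it decreases on passing to a proper connected subdiagram. For ${}^2B_2$ and ${}^2G_2$ there are no factors $M_i$. For the other twisted types, $(*)$ gives the following bounds, all less than $d$:
\[
\begin{array}{l|l|c}
S&\text{possible types of }M_i&\text{bound for }j\\ \hline
{}^2A_{n-1}(q)&{}^2A_{k-1}(q),\ k\le n-2;\quad A_{k-1}(q^2),\ 2k\le n&\max(2n-4,\,n)\\
{}^2D_n(q)&A_{k-1}(q),\ {}^2D_k(q),\ k<n&2n-2\\
{}^2E_6(q)&{}^2A_5(q),\ {}^2D_4(q);\quad A_k(q),\ A_k(q^2),\ k\le2&10\\
{}^3D_4(q)&A_1(q),\ A_1(q^3)&6\\
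{}^2F_4(q)&A_1(q),\ {}^2B_2(q)&4
\end{array}
\]
As usual, ${}^2A_1(q)=A_1(q)$, ${}^2D_2(q)=A_1(q^2)$ and ${}^2D_3(q)={}^2A_3(q)$.

\smallskip
\emph{Step 2. All elements of order $r$ in $R$ have the same centralizer $T$ in $L$, and $T=D_\sigma$ for a $\sigma$-stable maximal torus $D$ of $X$.}

Let $x\in R$ have order $r$, and put $D=C_X(x)$. Since $r$ does not divide $z$, Lemma~\ref{str}(a) shows that $D$ is connected and reductive of maximal rank. Suppose that $D$ is not a torus. By Lemma~\ref{str}(b), $x$ then centralizes an element of order $p$ in $L$, and this element lies in $S=O^{p'}(L)$. By Lemma~\ref{str}(c), $x$ lies in a proper parabolic subgroup, contrary to Step~1. Hence $D$ is a maximal torus, and $C_L(x)=D_\sigma$ is abelian.

Two commuting elements whose centralizers are abelian have equal centralizers. Applying this to $x$ and a fixed element of order $r$ in $Z(R)$, we see that $C_L(x)$ does not depend on $x$.

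\smallskip
\emph{Step 3. The odd neighbours of $r$ form a clique.}

Since $T$ is abelian, $\pi(T\cap G)$ is a clique. Suppose that $r$ has an odd neighbour $s\notin\pi(T\cap G)$. By Sylow's theorem, some $y\in G$ of order $s$ centralizes an element of order $r$ in $R$. Thus $r$ divides $|C_S(y)|$, and $y\notin L$ by Step~2. Consider the cases of Lemma~\ref{aut}.

In case (a), $(*)$ shows that $p$ has order at most $md/s<e$ modulo $r$. In case (b), it shows that this order is at most $4m<6m=e$. Both are impossible, so (c) holds and $s=3$. Every prime divisor of $|C_S(y)|$ other than $p$ now divides $q^6-1$. Hence $d=6$ and $S=D_4(q)$. Of the four centralizers in (c), only $G_2(q)$ and $PGU_3(q)$ have order divisible by $r$, and both orders are divisible by $q^3+1$. On the other hand, $r$ divides $|T|$, so Lemma~\ref{str}(e) forces $|T|=(q^3+1)(q+1)$. Therefore every prime in $\pi(T)\setminus\{3\}$ divides $|C_S(y)|$ and is adjacent to $3$ in $\Gamma(G)$.

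Thus either all odd neighbours of $r$ lie in the clique $\pi(T\cap G)$, or they lie in $\pi(T\cap G)\cup\{3\}$ and this set is a clique.
\end{proof}

By the classification of finite simple groups, Lemmas~\ref{spor}--\ref{lie} cover every socle. This proves Theorem~\ref{simp}, and with it Theorem~\ref{main}.

\end{document}
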